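\documentclass[reqno,11pt]{article}
\usepackage[a4paper,margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\K{\mathcal{K}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\Risk}{Risk}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Sparse Mixture Detection Without Regularity Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the phase transition for detecting a sparse mixture of arbitrary null and signal distributions. The smallest detectable fraction is, up to constants, \(1/\Lambda_n\) for an explicit functional \(\Lambda_n\) of the ROC curve. This removes the large deviation principle, the tail condition and the side condition from a theorem of Kotekal. We show that Higher Criticism applied to likelihood ratios always attains the boundary, and we find its worst-case loss exactly. With the usual critical value, it requires the fraction \(n^{-\beta}\) to exceed \(1/\Lambda_n\) by the factor \((\sqrt{1+\delta}-1)\sqrt{(1-\beta)\log n\log\log n}\). The best critical values lose a factor of order \(\sqrt{\log n/\log\log n}\). The optimal loss among all tests based on the same \(p\)-values is of order \((\log n)^{1/4}\).
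\end{abstract}

\section{Introduction}

In large-scale inference one often has to decide whether a small, unknown subset of many observations carries a signal. The standard model is the testing problem
\begin{align}
H_0&: X_1,\dots,X_n\overset{iid}{\sim}P_n,\label{H0}\\
H_1&: X_1,\dots,X_n\overset{iid}{\sim}(1-\varepsilon)P_n+\varepsilon Q_n,\label{H1}
\end{align}
usually with the calibration \(\varepsilon=n^{-\beta}\). A sequence of tests is \emph{consistent} if both error probabilities vanish. The detection problem asks for which \(\beta\) consistent tests exist. The adaptation problem asks for a test which succeeds throughout that range while knowing as little as possible about the alternative.

For normal location mixtures, Ingster \cite{Ing} found the detection boundary, and Donoho and Jin \cite{DJ} proved that Higher Criticism attains it. Cai and Wu \cite{CW} treated distributions on \(\R\) whose log-likelihood ratios converge uniformly along quantiles, and Ditzhaus \cite{Dit} relaxed this condition. Kotekal \cite{Kot} passed to general sample spaces. Write \(L_n=dQ_n/dP_n\). Suppose that \(\log L_n/\log n\) obeys a large deviation principle under \(P_n\) with good rate function \(I\), and that
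\begin{equation}\label{tail}
\limsup_{n\to\infty}\frac{\log E_{P_n}[L_n^\tau]}{\log n}<\infty\quad\text{for some }\tau>1 .
\end{equation}
The main result of \cite{Kot} is that the boundary equals
\begin{equation}\label{theta}
\theta:=\frac12+\sup_{t>0}\Big\{t-I(t)+\frac{1\wedge I(t)}{2}\Big\},
\end{equation}
under a side condition which amounts to \(\theta\ge 1/2\). If in addition \(I\) is convex and suitably regular, then the Higher Criticism statistic of Gao and Ma \cite{GM} is shown there to be optimal. Section 5 of \cite{Kot} leaves open how to proceed without (\ref{tail}), how to characterize the lower and upper thresholds exactly, and whether they can differ under a large deviation principle. (We use the numbering of the arXiv version.)

The first aim of this paper is to answer these questions. We solve the detection problem for all \(P_n\) and \(Q_n\), in the sparse and dense regimes alike, and prove that Higher Criticism always attains the boundary. The second aim is to look below the scale of the exponent \(\beta\), where tests attaining the same boundary behave differently. In terms of the index \(\Lambda_n\) of Definition \ref{def:index}, the worst-case requirements are the following, and each of them is sharp.
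\begin{center}
\begin{tabular}{ll}
Test & Requirement on \(\varepsilon\Lambda_n\)\\ \hline
Likelihood ratio test & \(\gg 1\)\\
Best test based on the \(p\)-values alone & \(\gg(\log n)^{1/4}\)\\
Higher Criticism, best critical value & \(\gg\sqrt{\log n/\log\log n}\)\\
Higher Criticism, usual critical value & \(>(\sqrt{1+\delta}-1+o(1))\sqrt{(1-\beta)\log n\log\log n}\)
\end{tabular}
\end{center}

Several earlier ideas are used. The reduction to Hellinger asymptotics is that of \cite{CW}. Ditzhaus and Janssen \cite{DiJ} gave a general criterion for detectability through two moments truncated at a level depending on \(\varepsilon\); Theorem \ref{thm:index} can be read as solving that criterion for \(\varepsilon\). The population version of Higher Criticism appears in \cite{DiJ,Dit,GM}, and \cite{DiJ,Dit} show in a range of models that Higher Criticism is powerless on the boundary itself. Bhatt, Nazer, Ordentlich and Polyanskiy \cite{BNOP} and Pensia, Jog and Loh \cite{PJL} proved that one likelihood ratio threshold preserves squared Hellinger distance up to a logarithmic factor, and \cite{PJL} shows that this factor is needed. Inequality (\ref{compare}) below is a statement of the same kind, and the qualitative part of Theorem \ref{thm:HCall} could also be derived from their work. To our knowledge, the last three rows of the table are new.

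\subsection*{Organization}
Section \ref{sec:limits} presents the detection limits, and Section \ref{sec:HC} treats Higher Criticism and adaptation. Examples are given in Section \ref{sec:ex} and concluding remarks in Section \ref{sec:disc}. All remaining proofs are in Section \ref{sec:proofs}.

\subsection*{Notation}
We write \(\vee\) and \(\wedge\) for maximum and minimum, \((a)_+=a\vee0\), and \(\log_n a=\log a/\log n\), with \(\log 0=-\infty\). The relation \(a_n\gg b_n\) means \(a_n/b_n\to\infty\), and \(a_n\asymp b_n\) means that the ratio is bounded above and away from zero. Lebesgue measure of \(E\subset\R\) is \(|E|\). The squared Hellinger distance is \(H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2\), and \(\TV\) is total variation distance. Probabilities under (\ref{H0}) and (\ref{H1}) are \(\P_0\) and \(\P_1\). Throughout, \(n\geq3\) and \(h(u)=\sqrt{u(1-u)}\).

\section{An ROC perspective on detection limits}\label{sec:limits}

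\subsection{Preliminaries}
We keep the standing convention \(Q_n\ll P_n\) of \cite{Kot}, and assume nothing else. As in \cite{CW,Kot}, with \(\varepsilon=n^{-\beta}\), set
\[
\underline\beta^*=\sup\{\beta\ge0:\TV(\P_0,\P_1)\to1\},\qquad
\overline\beta^*=\inf\{\beta\ge0:\TV(\P_0,\P_1)\to0\},
\]
where \(\sup\emptyset=0\). Consistent tests exist below \(\underline\beta^*\), and all tests are asymptotically powerless above \(\overline\beta^*\).

Define the decreasing rearrangement of \(L_n\) and its integral by
\[
R_n'(u)=\inf\{t>0:P_n(L_n>t)\le u\},\qquad R_n(u)=\int_0^uR_n'(v)\,dv .
\]
This is the ROC curve: \(R_n(u)\) is the largest power of a level \(u\) test of \(P_n\) against \(Q_n\) from one observation. It is a continuous concave distribution function on \([0,1]\). Every such function is an ROC curve, as one sees by taking \(P_n\) uniform. The associated \(p\)-values are
\[
U_i=P_n(L_n>l)+V_i\,P_n(L_n=l)\quad\text{at }l=L_n(X_i),
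\]
where the \(V_i\) are independent uniform variables. Under \(P_n\), the variable \(U_i\) is uniform and \(L_n(X_i)=R_n'(U_i)\) almost surely. Hence \(U_i\) has distribution function \(R_n\) under \(Q_n\), and
\[
G(u)=u+\varepsilon(R_n(u)-u)
\]
under \(H_1\). Passing to the \(U_i\) changes neither total variation nor Hellinger distance.

\begin{definition}\label{def:index}
Let \(\bar R_n\) be \(R_n\) with its graph over \([0,1/n]\) replaced by the chord, and let \(w_n=\bar R_n'-1\). Define
\[
\Lambda_n=\Big(n\int_0^1w_n^2\Big)^{1/2},\qquad
M_n=\sqrt n\max_{1/n\le u\le1-1/n}\frac{R_n(u)-u}{\sqrt{u(1-u)}} .
\]
\end{definition}

Explicitly,
\begin{equation}\label{explicit}
\Lambda_n^2=n^2R_n(1/n)^2+n\int_{1/n}^1R_n'(u)^2\,du-n .
\end{equation}
This combination of an \(L^1\) head and an \(L^2\) tail is familiar from Holmstedt's formula in interpolation theory \cite{Hol}. Neither \(\Lambda_n\) nor \(M_n\) involves \(\varepsilon\).

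\subsection{Main results}

\begin{theorem}\label{thm:index}
For all \(P_n\), \(Q_n\) and \(\varepsilon\in(0,1]\), the number \(x=\varepsilon\Lambda_n\) satisfies
\[
\frac{x^2}{4+2x}\le nH^2\big(P_n,(1-\varepsilon)P_n+\varepsilon Q_n\big)\le x^2+2x .
\]
Consequently, for any sequence \(\varepsilon=\varepsilon_n\), consistent tests exist if and only if \(\varepsilon_n\Lambda_n\to\infty\), and \(\TV(\P_0,\P_1)\to0\) if and only if \(\varepsilon_n\Lambda_n\to0\).
\end{theorem}

\begin{theorem}\label{thm:phase}
For all \(P_n\) and \(Q_n\),
\begin{equation}\label{compare}
M_n\le\Lambda_n\le(M_n+2)\sqrt{\log n},
\end{equation}
and
\[
\underline\beta^*=\Big(\liminf_{n\to\infty}\log_nM_n\Big)_+,\qquad
\overline\beta^*=\Big(\limsup_{n\to\infty}\log_nM_n\Big)_+ .
\]
The same formulas hold with \(\Lambda_n\) in place of \(M_n\).
\end{theorem}

Thus there is a sharp phase transition exactly when \((\log_nM_n)_+\) converges. We next specialize to the setting of \cite{Kot}. The large deviation principle with rate function \(I\) means that \(Z_n=\log_nL_n\) satisfies
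\[
\liminf_n\log_nP_n(Z_n\in O)\ge-\inf_OI,\qquad\limsup_n\log_nP_n(Z_n\in F)\le-\inf_FI
\]
for all open \(O\subset\R\) and closed \(F\subset\R\). Only one further sequence is needed to replace the tail condition.

\begin{corollary}\label{cor:ldp}
Assume the large deviation principle, let \(\theta\) be given by (\ref{theta}), and put \(e_n=1+\log_nQ_n(L_n>n)\). Then
\begin{align*}
\theta\vee\liminf_ne_n&\le\underline\beta^*\le\tfrac12\vee\theta\vee\liminf_ne_n,\\
\theta\vee\limsup_ne_n&\le\overline\beta^*\le\tfrac12\vee\theta\vee\limsup_ne_n .
\end{align*}
The upper bounds are equalities whenever \(\log_n\TV(P_n,Q_n)\to0\). If (\ref{tail}) holds, then \(\limsup_ne_n\le\theta\vee0\).
\end{corollary}

This contains Theorems 1 and 2 and Corollary 1 of \cite{Kot}. Section \ref{ex:gap} shows that the rate function alone cannot give more.

\section{Higher Criticism and the price of adaptation}\label{sec:HC}

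If \(P_n\) and \(Q_n\) are known, a truncated score test adapts to \(\varepsilon\) at no cost.

\begin{proposition}\label{prop:score}
Suppose \(\Lambda_n>0\). The statistic \(\Lambda_n^{-1}\sum_iw_n(U_i)\) has mean \(0\) and variance \(1\) under \(H_0\). Under \(H_1\) it has mean \(\varepsilon\Lambda_n\) and variance at most \(1+\varepsilon\Lambda_n\). Rejecting when it exceeds \(\alpha^{-1/2}\) therefore gives a level \(\alpha\) test whose power tends to one along every detectable sequence \(\varepsilon_n\).
\end{proposition}

The appeal of Higher Criticism is that it needs less: the \(U_i\) depend on \(Q_n\) only through the way \(L_n\) orders the sample space. Let
\[
T_n(u)=\frac{\sum_{i=1}^n\mathbf 1_{\{U_i<u\}}-nu}{\sqrt n\,h(u)},\qquad
\HC_n=\sup_{0<u<1}|T_n(u)|,\qquad\HC_n^*=\sup_{u\in\K_n}|T_n(u)|,
\]
where \(\K_n=\{P_n(L_n>t):t>0\}\cap(0,1)\) and an empty supremum is zero. Since \(L_n(X_i)>t\) if and only if \(U_i<P_n(L_n>t)\), the statistic \(\HC_n^*\) is that of Gao and Ma \cite{GM} and uses no randomization. Always \(\HC_n^*\le\HC_n\), with equality if \(L_n\) has no atoms. Put
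\[
\ell_n=\sqrt{2\log\log n},\qquad b(S)=\sqrt{2\log S}+\frac{\log\log S}{2\sqrt{2\log S}},\qquad b_n=b(\log n).
\]
By the theorem of Jaeschke and Eicker (Fact (F1) in Section \ref{sec:useful}), \(\P_0(\HC_n>b_n+\gamma_n)\to0\) if and only if \(\gamma_n\ell_n\to\infty\). The usual critical value \cite{DJ,Kot} is \(\sqrt{2(1+\delta)\log\log n}\) with \(\delta>0\).

\begin{theorem}\label{thm:HCall}
If \(c\ge1\) and \(\varepsilon\Lambda_n\ge8c\sqrt{\log n}\), then \(\P_1(\HC_n^*\le c)\le3/c\). In particular, for arbitrary \(P_n\) and \(Q_n\), the test \(\mathbf 1\{\HC_n^*>\sqrt{2(1+\delta)\log\log n}\}\) is consistent for every \(\beta<\underline\beta^*\).
\end{theorem}

This removes every hypothesis from Theorem 4 of \cite{Kot}. The next result gives the exact loss, including the constant.

\begin{theorem}\label{thm:HCsharp}
Let \(\varepsilon=n^{-\beta}\) with \(0<\beta<1\). Let \(c_n=b_n+\gamma_n\), where \(\gamma_n\ell_n\to\infty\) and \(\gamma_n=O(\ell_n)\), and put
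\[
\rho_n=\gamma_n\sqrt{\tfrac12(1-\beta)\log n}.
\]
\begin{enumerate}[label=(\roman*)]
\item If \(\liminf_n\varepsilon\Lambda_n/\rho_n>1\), then \(\P_1(\HC_n>c_n)\to1\). If moreover \(\gamma_n\asymp\ell_n\), then also \(\P_1(\HC_n^*>c_n)\to1\).
\item For each \(a\in(0,1)\) there are \(P_n\) and \(Q_n\) with \(\varepsilon\Lambda_n/\rho_n\to a\) and \(\P_1(\HC_n>c_n)\to0\). Hence also \(\P_1(\HC_n^*>c_n)\to0\).
\end{enumerate}
\end{theorem}

For the usual critical value, \(\gamma_n\sim(\sqrt{1+\delta}-1)\ell_n\), and so
\[
\rho_n\sim(\sqrt{1+\delta}-1)\sqrt{(1-\beta)\log n\log\log n}.
\]

To compare with other tests, fix \(\beta\in(0,1)\) and \(\varepsilon=n^{-\beta}\). For a test \(\varphi=\varphi(U_1,\dots,U_n)\) and \(x>0\), define
\[
\Risk_n(\varphi,x)=\P_0(\varphi=1)+\sup_{R_n:\ \varepsilon\Lambda_n\ge x}\P_1(\varphi=0),
\]
where the supremum is over all ROC curves satisfying the constraint. The test may depend on \(\beta\) and \(x\), but not on the curve.

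\begin{corollary}\label{cor:best}
There are critical values \(c_n\) with \(\Risk_n(\mathbf 1\{\HC_n>c_n\},x_n)\to0\) if and only if \(x_n\gg\sqrt{\log n/\log\log n}\).
\end{corollary}
\begin{proof}
For sufficiency, apply Theorem \ref{thm:HCsharp}(i) with \(\gamma_n=\ell_n\wedge(x_n/\sqrt{\log n})\). Conversely, a vanishing Type I error forces \((c_n-b_n)\ell_n\to\infty\). Theorem \ref{thm:HCsharp}(ii) with \(\gamma_n=(c_n-b_n)\wedge\ell_n\) then gives alternatives with \(\varepsilon\Lambda_n\gg\sqrt{\log n}/\ell_n\) and vanishing power. They satisfy the constraint along any subsequence on which \(x_n=O(\sqrt{\log n}/\ell_n)\).
\end{proof}

Higher Criticism is therefore not optimal on this scale, whatever its critical value, because of the following result.

\begin{theorem}\label{thm:minimax}
We have \(\inf_\varphi\Risk_n(\varphi,x_n)\to0\) if and only if \(x_n\gg(\log n)^{1/4}\). If \(x_n=o((\log n)^{1/4})\), then \(\inf_\varphi\Risk_n(\varphi,x_n)\to1\).
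\end{theorem}

The rate is attained by a chi-squared statistic on \(O(\log n)\) dyadic cells, which depends on neither \(\beta\) nor \(x_n\). Geometric partitions for monotone densities go back to Birg\'e \cite{Bir}. The rate is analogous to the one found by Wei, Wainwright and Guntuboyina \cite{WWG} for testing against the monotone cone in the Gaussian sequence model.

\section{Examples}\label{sec:ex}

\subsection{Normal mixtures}
Let \(P_n=N(0,1)\) and \(Q_n=N(a,1)\) with \(a=\sqrt{2r\log n}\), and let \(z=\Phi^{-1}(1-1/n)\). Formula (\ref{explicit}) reads
\[
\Lambda_n^2=n^2\Phi(a-z)^2+ne^{a^2}\Phi(z-2a)-n .
\]
Mills' ratio and \(az=2\sqrt r\log n-\frac{\sqrt r}2\log\log n+O(1)\) give
\[
\Lambda_n\asymp\begin{cases}n^{1/2+r}&0<r\le1/4,\\ n^{1-(1-\sqrt r)^2}(\log n)^{-\sqrt r/2}&1/4<r<1,\\ n&r\ge1.\end{cases}
\]
This recovers the boundary of \cite{Ing,DJ}, together with its logarithmic correction.

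\subsection{Exponential mixtures}
Let \(P_n\) and \(Q_n\) be exponential with means \(1\) and \(1+n^r\), where \(r>0\). This is the example of Section 5.2 of \cite{Kot}, in which (\ref{tail}) fails. Here \(R_n(u)=u^{1/(1+n^r)}\), so \(R_n(1/n)\to1\) and \(M_n\asymp n\). Hence \(\underline\beta^*=\overline\beta^*=1\). In Corollary \ref{cor:ldp} this appears as \(e_n\to1\).

The value \((1+1\wedge r)/2\) quoted there from \cite{Dit} belongs to the reciprocal scale, where \(Q_n\) has mean \(1/(1+n^r)\). In that case \(R_n(u)=1-(1-u)^{1+n^r}\), so \(R_n(u)-u\asymp1\wedge n^ru\) for \(u\le1/2\), and \(M_n\asymp n^{(1+1\wedge r)/2}\).

\subsection{Thresholds that do not meet}\label{ex:gap}
Let \(P_n\) be uniform on \([0,1]\), and let \(a_n\) alternate between two positive values. Suppose first that \(Q_n\) has density \(1+n^{-a_n}\) on \([0,1/2]\) and \(1-n^{-a_n}\) on \((1/2,1]\). The large deviation principle holds with \(I(0)=0\) and \(I=\infty\) elsewhere, and (\ref{tail}) holds. Since \(\Lambda_n=n^{1/2-a_n}\), every pair \(0\le\underline\beta^*\le\overline\beta^*<1/2\) occurs.

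Now take \(Q_n=(1-n^{-a_n})P_n+n^{-a_n}\,\mathrm{Uniform}[0,e^{-n}]\). The rate function is unchanged, while \(\Lambda_n=n^{-a_n}\sqrt{n(n-1)}\). So without (\ref{tail}), every pair \(0\le\underline\beta^*\le\overline\beta^*<1\) occurs for this one rate function. These are examples of the kind requested in Section 5.3 of \cite{Kot}.

\subsection{Nonconvex rate functions}
In the stochastic block model of \cite[Section 4.7]{Kot}, and in the Curie--Weiss model of \cite[Section 4.9]{Kot} at low temperature, the rate function is not convex, and the optimality of \(\HC_n^*\) was left undecided. Theorem \ref{thm:HCall} establishes it in both models.

\section{Discussion}\label{sec:disc}

The proofs use one picture. On the logit scale, the standardized empirical process is close to an Ornstein--Uhlenbeck process plus a drift. The drift lives on an interval of length about \(2(1-\beta)\log n\), and \(\varepsilon\Lambda_n\) is comparable to its \(L^2\) norm. Higher Criticism does worst when the drift is constant over that interval. The hardest alternatives for an arbitrary test instead place about \(\sqrt{\log n}\) bumps of unit height at unknown locations.

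The results of Section \ref{sec:HC} on logarithmic losses concern the worst case over ROC curves, and the loss in a particular parametric family may be smaller. We have not determined the limiting minimax risk when \(x_n\asymp(\log n)^{1/4}\). Dependent observations, also raised in \cite{Kot}, are outside the scope of our method.

\section{Proofs}\label{sec:proofs}

We drop the subscript \(n\) when convenient, and write \(x=\varepsilon\Lambda\).

\subsection{Useful results}\label{sec:useful}

Let \(\lambda(u)=\log(u/(1-u))\). A direct calculation gives
\begin{equation}\label{kernel}
\frac{u\wedge v-uv}{h(u)h(v)}=e^{-|\lambda(u)-\lambda(v)|/2}.
\end{equation}
Thus, if \(B\) is a Brownian bridge, then \(Z(\lambda(u))=B(u)/h(u)\) defines the stationary Ornstein--Uhlenbeck process with covariance \(e^{-|s-t|/2}\). We use four classical facts.
\begin{enumerate}[label=(F\arabic*)]
\item Under \(H_0\), the variable \(\ell_n(\HC_n-b_n)\) converges in law to a Gumbel distribution \cite{Jae,Eic}.
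\item As \(S\to\infty\), the variable \(\sqrt{2\log S}\,(\sup_{[0,S]}Z-b(S))\) converges in law to a Gumbel distribution \cite{DE}, \cite[Theorem 12.3.5]{LLR}.
\item The uniform empirical process \(\alpha_n\) can be coupled with a Brownian bridge \(B\) so that \(\sup|\alpha_n-B|=O_P(\log n/\sqrt n)\) \cite{KMT}.
\item For centered Gaussian vectors with unit variances, decreasing the correlations increases the maximum stochastically \cite{Sle}. By continuity, this extends to suprema of the processes used below.
\end{enumerate}

Let \(\bar g(u)=\varepsilon(\bar R(u)-u)\), and define the drift \(\mu:\R\to[0,\infty)\) by
\[
\mu(\lambda(u))=\sqrt n\,\bar g(u)/h(u).
\]

\begin{lemma}\label{lem:rep}
There is a finite measure \(\nu\) on \([\lambda(1/n),\infty)\) such that
\[
\mu(s)=\int e^{-|s-t|/2}\,\nu(dt),\qquad x^2=\int\mu\,d\nu,\qquad\int_\R\mu(s)\,ds=4\nu(\R).
\]
For two ROC curves, with the obvious notation,
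\begin{equation}\label{bilinear}
n\int_0^1\bar g_1'\bar g_2'=\iint e^{-|s-t|/2}\,\nu_1(ds)\,\nu_2(dt).
\end{equation}
Conversely, every compactly supported finite measure \(\nu\) on \([\lambda(1/n),\infty)\) with \(\int e^{t/2}\nu(dt)\le\varepsilon\sqrt n\) arises from an ROC curve with \(R=\bar R\). For this curve, \(\bar g'(0+)=n^{-1/2}\int e^{-t/2}\nu(dt)\).
\end{lemma}
\begin{proof}
The function \(\bar g\) is concave, vanishes at \(0\) and \(1\), has bounded derivative, and is linear on \([0,1/n]\). Hence \(\kappa=-\bar g''\) is a finite measure on \([1/n,1)\), and
\[
\bar g(u)=\int(u\wedge v-uv)\,\kappa(dv),\qquad\bar g'(u)=\int(\mathbf 1_{\{u<v\}}-v)\,\kappa(dv)\quad\text{a.e.}
\]
Let \(\nu\) be the image of \(\sqrt n\,h(v)\kappa(dv)\) under \(\lambda\). The stated identities follow from (\ref{kernel}), from \(\int_0^1(\mathbf 1_{\{u<v\}}-v)(\mathbf 1_{\{u<v'\}}-v')\,du=v\wedge v'-vv'\), and from \(x^2=n\int(\bar g')^2\).

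Conversely, the same formulas define a concave \(\bar g\) from \(\nu\). It has the stated slope at \(0\), and \(\bar g'(1-)=-n^{-1/2}\int e^{t/2}\nu(dt)\ge-\varepsilon\). Therefore \(u+\bar g(u)/\varepsilon\) is a concave distribution function.
\end{proof}

Since \(\nu\) has no mass to the left of \(\lambda(1/n)=-\log(n-1)\), and since \(\bar g(u)\le\varepsilon(1-u)\), we have
\begin{equation}\label{decay}
\mu(s)=e^{(s-\lambda(1/n))/2}\mu(\lambda(1/n))\quad\text{for }s\le\lambda(1/n),\qquad
\mu(s)\le\varepsilon\sqrt n\,e^{-s/2}\quad\text{for all }s .
\end{equation}
The maximum of \(\mu\) over \(|s|\le\log(n-1)\) is \(\varepsilon M\). Together with (\ref{decay}), this gives
\begin{equation}\label{supint}
\sup\mu\le\varepsilon M+2,\qquad\int_\R\mu\,ds\le\varepsilon M(2+2\log n)+3\le4(\varepsilon M+2)\log n .
\end{equation}

The next inequality is the source of the sharp constant.

\begin{lemma}\label{lem:energy}
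For \(y>0\) and \(0<\eta\le1\),
\[
x^2\le\frac{e^{\eta/2}y}{4}\int_\R(\mu\wedge y)\,ds+\frac4\eta\int_{\{\mu>y\}}\mu^2\,ds .
\]
\end{lemma}
\begin{proof}
Split \(x^2=\int\mu\,d\nu\) according to whether \(\mu\le e^{\eta/2}y\). The part where this holds is at most
\[
e^{\eta/2}y\,\nu(\R)=\frac{e^{\eta/2}y}4\int\mu\,ds\le\frac{e^{\eta/2}y}4\int(\mu\wedge y)\,ds+\frac{e^{1/2}}4\int_{\{\mu>y\}}\mu^2\,ds .
\]
Lemma \ref{lem:rep} gives \(\mu(s)\ge e^{-|s-t|/2}\mu(t)\) and \(\nu([s-\eta,s])\le e^{\eta/2}\mu(s)\). By the first of these,
\[
\mu(t)\mathbf 1_{\{\mu(t)>e^{\eta/2}y\}}\le\frac{e^{\eta/2}}\eta\int_t^{t+\eta}\mu(s)\mathbf 1_{\{\mu(s)>y\}}\,ds .
\]
Integrating against \(\nu(dt)\) and using the second, we bound the remaining part by \(\eta^{-1}e^\eta\int_{\{\mu>y\}}\mu^2\,ds\). Finally, \(e+e^{1/2}/4<4\).
\end{proof}

\subsection{Proofs of Proposition \ref{prop:score}, Theorems \ref{thm:index} and \ref{thm:phase}, and Corollary \ref{cor:ldp}}

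\begin{proof}[Proof of Proposition \ref{prop:score}]
The function \(w\) is nonincreasing and has integral zero. On \([0,1/n]\) it equals the average \(w(0)\) of \(R'-1\) over that interval. Hence \(w(0)^2/n\le\int w^2=\Lambda^2/n\), so \(\sup w=w(0)\le\Lambda\). Under \(H_1\) the density of \(U_1\) is \(1+\varepsilon(R'-1)\). Because \(w\) is constant on \([0,1/n]\) and equals \(R'-1\) elsewhere,
\begin{equation}\label{moments}
E_1w(U_1)=\varepsilon\int w^2,\qquad E_1w(U_1)^2=\int w^2+\varepsilon\int w^3\le(1+x)\int w^2 .
\end{equation}
The claims follow from Chebyshev's inequality and, for the last one, Theorem \ref{thm:index}, whose proof uses only (\ref{moments}) and the bound on \(w(0)\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Write \(H^2=\int(\sqrt{G'}-1)^2\). By (\ref{moments}) and the Cauchy--Schwarz inequality,
\[
\varepsilon\int w^2=\int w(\sqrt{G'}-1)(\sqrt{G'}+1)\le H\Big(2(2+x)\int w^2\Big)^{1/2},
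\]
which is the lower bound.

For the upper bound, use \((\sqrt{1+t}-1)^2\le|t|\wedge t^2\) for \(t\ge-1\). The interval \([1/n,1]\) contributes at most \(\varepsilon^2\int w^2=x^2/n\) to \(H^2\). Put \(A=\int_0^{1/n}(R'-1)=w(0)/n\ge0\). By monotonicity, on \([0,1/n]\) the function \(1-R'\) is at most its average over \([1/n,1]\), which is \(A/(1-1/n)\). Hence
\[
\int_0^{1/n}|R'-1|=A+2\int_0^{1/n}(1-R')_+\le A+\frac{2A}{n-1}\le2A\le\frac{2\Lambda}n .
\]
So \([0,1/n]\) contributes at most \(2x/n\).

The Hellinger affinity of \(\P_0\) and \(\P_1\) is \(\mathcal A=(1-H^2/2)^n\), and \(1-\mathcal A\le\TV(\P_0,\P_1)\le\sqrt{1-\mathcal A^2}\). Thus the total variation distance tends to one if and only if \(nH^2\to\infty\), and to zero if and only if \(nH^2\to0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phase}]
For \(u\ge1/n\) we have \(R(u)-u=\int w\,(\mathbf 1_{[0,u]}-u)\le h(u)(\int w^2)^{1/2}\). This gives \(M\le\Lambda\). With \(\varepsilon=1\), Lemma \ref{lem:rep} and (\ref{supint}) give
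\[
\Lambda^2=\int\mu\,d\nu\le\frac{\sup\mu}4\int\mu\,ds\le(M+2)^2\log n .
\]
The formulas with \(\Lambda_n\) follow from Theorem \ref{thm:index} with \(\varepsilon=n^{-\beta}\). By (\ref{compare}), \((\log_n\Lambda_n)_+-(\log_nM_n)_+\to0\).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ldp}]
Let \(F(q,y)=nq\wedge\sqrt{nyq}\) and \(D_n=\sup_{y\ge2}F(Q(L>y),y)\). We first show that
\begin{equation}\label{DM}
D_n/4\le M_n\le3D_n+4\sqrt n .
\end{equation}
Fix \(y\ge2\), and put \(q=Q(L>y)\), \(p=P(L>y)\le q/y\) and \(u=(q/y)\vee(1/n)\le1/2\). The concave function \(R(v)-v\) equals \(q-p\ge q/2\) at \(v=p\le u\) and vanishes at \(v=1\). So it is at least \(q/4\) at \(v=u\). Therefore \(M_n\ge\sqrt n\,q/(4\sqrt u)=F(q,y)/4\).

For the upper bound, points \(u\ge1/2\) contribute at most \(\sqrt n\) to \(M_n\). For \(1/n\le u\le1/2\), put \(y=R(u)/(2u)\). From \(R(u)\le yu+Q(L>y)\) we get \(Q(L>y)\ge R(u)/2\). If \(y\ge2\), this yields \(\sqrt n\,R(u)/\sqrt u\le2D_n\). If \(y<2\), then \(\sqrt n\,R(u)/\sqrt u\le4\sqrt{n/2}\). Since \(h(u)\ge\sqrt{u/2}\), (\ref{DM}) follows.

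Now let \(f(t)=(1+t-I(t))\wedge(\frac12+t-\frac12I(t))\). Then \(\theta=\sup_{t>0}f(t)\) and \(f(0)\le1/2\). For \(0<\eta<t\) with \(I(t)<\infty\), the large deviation lower bound gives
\begin{equation}\label{ldlower}
Q(L>n^{t-\eta})\ge n^{t-\eta}P(|Z_n-t|<\eta)\ge n^{t-\eta-I(t)-o(1)} .
\end{equation}
Hence \(\liminf_n\log_nD_n\ge\theta\). The choice \(y=n\) gives \(\log_nD_n\ge e_n\). By (\ref{DM}) and Theorem \ref{thm:phase}, the two lower bounds follow.

For the upper bounds, note that \(F\) is nondecreasing in both arguments and subadditive in \(q\). Cover \([0,1]\) by the intervals \(J_j=[(j-1)/N,j/N]\), \(1\le j\le N\). For every \(y\geq2\),
\[
F(Q(L>y),y)\le n^{e_n}+\sum_{j=1}^NF\big(Q(Z_n\in J_j),n^{j/N}\big),
\]
because only intervals with \(n^{j/N}>y\) meet the event \(\{L>y\}\). The large deviation upper bound gives
\[
\limsup_n\log_nQ(Z_n\in J_j)\le j/N-\inf_{J_j}I .
\]
So the \(j\)th summand has exponent at most \(\sup_{J_j}f+1/N\). Letting \(N\to\infty\), we get \(\log_nD_n\le(\frac12\vee\theta\vee e_n)+o(1)\), and (\ref{DM}) gives the upper bounds.

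Next, \(\TV(P,Q)=\max_u(R(u)-u)\le2(R(1/2)-1/2)\) by concavity, so \(M_n\ge\sqrt n\,\TV(P,Q)\). If \(\log_n\TV(P,Q)\to0\), both thresholds are thus at least \(1/2\), and the upper bounds are attained.

Finally, assume (\ref{tail}). For a large constant \(K\), we have \(Q(L>n^K)\le n^{-K(\tau-1)}E_P[L^\tau]\le1/n\) eventually. Covering \([1,K]\) as above gives
\[
\limsup_ne_n\le0\vee\sup_{1\le t\le K}\{1+t-I(t)\}.
\]
The left side of (\ref{ldlower}) is at most one, so \(I(t)\ge t\) for \(t>0\). Hence \(1+t-I(t)=f(t)\le\theta\) for \(t\ge1\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:HCall}}

If \((u_1,u_2)\) contains no point of \(\K_n\), then \(R'\) is constant on it, by the definition of \(R'\). Thus \(R\) is affine on every component of \((0,1)\setminus\overline{\K_n}\).

\begin{lemma}\label{lem:one}
If \(c\ge1\) and \(\varepsilon M\ge6c\), then \(\P_1(\HC_n^*\le c)\le3/c\).
\end{lemma}
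\begin{proof}
Write \(m(u)=n(G(u)-u)\) and \(\sigma(u)=\sqrt n\,h(u)\). At a point attaining \(M\) we have \(\sigma^2\ge2/3\), so \(m\ge6c\sigma>2c(1+\sigma)\). Suppose that \(m\le2c(1+\sigma)\) held on \(\K_n\). It would extend to \(\overline{\K_n}\cup\{0,1\}\) by continuity. It would then extend to \([0,1]\), because \(m\) is affine on the complementary intervals and \(\sigma\) is concave. This is a contradiction, so \(m>2c(1+\sigma)\) at some \(v\in\K_n\).

The count \(N=\sum_i\mathbf 1_{\{U_i<v\}}\) has mean \(nv+m\) and variance at most \(nG(v)(1-v)\le\sigma^2+m\). If \(\HC_n^*\le c\), then \(N-E_1N\le c\sigma-m\le-m/2\). By Chebyshev's inequality, this has probability at most \(4(\sigma^2+m)/m^2\le c^{-2}+2c^{-1}\le3/c\).
\end{proof}

If \(\varepsilon\Lambda\ge8c\sqrt{\log n}\), then (\ref{compare}) gives \(\varepsilon M\ge8c-2\ge6c\), and Lemma \ref{lem:one} applies. If \(\beta<\underline\beta^*\), then \(\varepsilon\Lambda_n\) grows at least like a positive power of \(n\), so the Type II error vanishes. The Type I error vanishes by (F1) and \(\HC_n^*\le\HC_n\). \qed

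\subsection{Proof of Theorem \ref{thm:HCsharp}}

Put
\[
s_0=-\log n+3\log\log n,\qquad s_1=\log(n\varepsilon^2),\qquad W=(s_0,s_1),\qquad T=s_1-s_0 .
\]
Then \(T\sim2(1-\beta)\log n\) and \(\rho^2\sim\gamma^2T/4\). Under \(H_1\), the variables \(G(U_i)\) are independent and uniform. Let \(T_n^0\) be the process \(T_n\) computed from them. Since \(G\) is strictly increasing,
\begin{equation}\label{decomp}
T_n(u)=\frac{h(G(u))}{h(u)}\,T_n^0(G(u))+\frac{\sqrt n\,(G(u)-u)}{h(u)} .
\end{equation}
The last term equals \(\mu(\lambda(u))\) for \(u\ge1/n\), and for all \(u\) if \(R=\bar R\).

\begin{proof}[Proof of part (i)]
We may argue along subsequences. Where \(\varepsilon M\ge6c_n\), Lemma \ref{lem:one} gives the result. So by (\ref{supint}) we may assume that \(\sup\mu\le K\ell\) for a constant \(K\).

\emph{Step 1: the drift is large on a large set.} Fix \(\eta\in(0,1)\) with \(e^{5\eta/4}<\liminf x/\rho\), and put \(y=e^\eta\gamma\). Note that \(\ell y\to\infty\). Let \(E(z)=\{s\in W:\mu(s)>z\}\). We claim that for all large \(n\),
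\begin{equation}\label{level}
|E(z)|>T/(\ell z)^3\quad\text{for some }z=z_n\ge y .
\end{equation}
If this fails along a subsequence, then there
\[
\int_{E(y)}\mu^2\,ds=y^2|E(y)|+\int_y^\infty2z|E(z)|\,dz\le\frac{3Ty^2}{(\ell y)^3}=o(Ty^2).
\]
By (\ref{decay}) and \(s_0-\lambda(1/n)\le3\log\log n\), we also have
\[
\int_{W^c}\mu\,ds=O(\ell^3)=o(Ty),\qquad\int_{W^c}\mu^2\,ds=O(\ell^4)=o(Ty^2).
\]
Lemma \ref{lem:energy} then gives \(x^2\le(1+o(1))e^{\eta/2}y^2T/4=(1+o(1))e^{5\eta/2}\rho^2\), contrary to the choice of \(\eta\). This proves (\ref{level}).

Write \(E=E(z)\) and \(S=|E|\). Since \(E\) is nonempty, \(z\le K\ell\). Hence \(S=(\log n)^{1-o(1)}\).

\emph{Step 2: Gaussian approximation.} All estimates in this step are uniform over \(s=\lambda(u)\) within any fixed distance of \(W\). There \(h(u)^2\ge e^{-|s|}/4\) implies that \(nh(u)^2\) is at least a constant multiple of \(\log^3n\). Consequently,
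\[
0\le\frac{G(u)-u}{u(1-u)}=\frac{\mu(s)}{\sqrt n\,h(u)}=O(\ell\log^{-3/2}n),\qquad\frac{h(G(u))}{h(u)}=1+O(\ell\log^{-3/2}n).
\]
The map \(\psi=\lambda\circ G\circ\lambda^{-1}\) thus satisfies \(\psi(s)=s+o(1)\). For large \(n\) it also satisfies \(\psi'(s)=G'(u)h(u)^2/h(G(u))^2\ge1/2\) almost everywhere, because \(G'\ge1-\varepsilon\).

By (F1), \(\sup|T_n^0|=O_P(\ell)\). By (F3), \(T_n^0(G(u))=Z(\psi(s))+O_P(\log^{-1/2}n)\). Substituting in (\ref{decomp}),
\begin{equation}\label{approx}
T_n(u)=\mu(s)+Z(\psi(s))+o_P(1/\ell).
\end{equation}

\emph{Step 3: the statistic \(\HC_n\).} The open set \(\psi(E)\) has measure at least \(S/2\). For \(0<t<S/2\), let \(\phi(t)\) be the smallest \(s\) with \(|\psi(E)\cap(-\infty,s]|=t\). Then \(\phi(t)\) lies in the closure of \(\psi(E)\), and \(|\phi(t)-\phi(t')|\ge|t-t'|\). By (F4), \(\sup_{\psi(E)}Z\) stochastically dominates \(\sup_{[0,S/2]}Z\). So (F2) and (\ref{approx}) give
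\[
\HC_n\ge z+b(S/2)-O_P(1/\ell).
\]
The derivative of \(t\mapsto b(e^t)\) is \((1+o(1))/\ell\) when \(t\sim\log\log n\). From \(T/(\ell z)^3<S\le T\) we therefore get
\[
\ell\,(b_n-b(S/2))\le2\,|\log(2\log n/S)|\le6\log(\ell z)+O(1).
\]
Since \(\gamma\le e^{-\eta}z\),
\[
\ell\,(\HC_n-c_n)\ge(1-e^{-\eta})\,\ell z-6\log(\ell z)-O_P(1).
\]
The right side tends to infinity in probability, because \(\ell z\ge\ell y\to\infty\).

\emph{Step 4: the statistic \(\HC_n^*\).} Suppose now that \(\gamma\asymp\ell\), so that \(z\asymp\ell\). We claim that every \(s\in E\) is within bounded distance of some \(s'\in\supp\nu\) with \(\mu(s')>z\).

This is clear if \(s\in\supp\nu\). Otherwise write \(\mu(s)=\mu_-+\mu_+\), separating the contributions of \(\nu\) to the left and to the right of \(s\). Say \(\mu_+\ge\mu_-\), the other case being symmetric. Let \(s'=s+d\) be the first point of \(\supp\nu\) to the right of \(s\). Then
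\[
\mu(s')=e^{d/2}\mu_++e^{-d/2}\mu_-\ge\mu(s)>z,\qquad K\ell\ge\mu(s')\ge e^{d/2}z/2 ,
\]
so \(d=O(1)\). This proves the claim.

Apart from \(\lambda(1/n)\), which is far from \(W\), the support of \(\nu\) lies in the closure of \(\lambda(\K_n)\). As \(\mu\) is continuous, we may take \(s'\in\lambda(\K_n)\). A bounded neighborhood of these points covers \(E\). Hence a maximal \(\ell\)-separated subset of them has cardinality
\[
k\ge S/(2\ell+O(1))=(\log n)^{1-o(1)} .
\]
The corresponding variables \(Z(\psi(s'))\) have pairwise correlations at most \(\varrho=e^{-(\ell-1)/2}\to0\). Compare them by (F4) with \(\sqrt{1-\varrho}\,\xi_j+\sqrt\varrho\,\xi_0\), where \(\xi_0,\dots,\xi_k\) are independent standard normal variables. Their maximum is at least \((1-o_P(1))\sqrt{2\log k}\ge(1-o_P(1))\ell\).

By (\ref{approx}), \(\HC_n^*\ge z+(1-o_P(1))\ell\). On the other hand, \(c_n=\gamma+(1+o(1))\ell\) and \(z-\gamma\ge(e^\eta-1)\gamma\asymp\ell\). Hence \(\P_1(\HC_n^*>c_n)\to1\).
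\end{proof}

\begin{proof}[Proof of part (ii)]
Put \(y=a\gamma\) and \(s_2=s_1-\log\log n\). Let \(\nu\) be \(y/4\) times Lebesgue measure on \([s_0,s_2]\). For large \(n\),
\[
\int e^{t/2}\,\nu(dt)\le\frac y2\,e^{s_2/2}=\frac{y\,\varepsilon\sqrt n}{2\sqrt{\log n}}\le\varepsilon\sqrt n .
\]
So Lemma \ref{lem:rep} provides an ROC curve with \(R=\bar R\) and \(\mu\le y\). For this curve,
\[
x^2=\frac{y^2}{16}\int_{s_0}^{s_2}\!\!\int_{s_0}^{s_2}e^{-|s-t|/2}\,ds\,dt\sim\frac{y^2T}4\sim a^2\rho^2 .
\]
Moreover, for all \(u\in(0,1)\),
\[
\frac{h(G(u))^2}{h(u)^2}\le\frac{G(u)}u\le1+\bar g'(0+)\le1+\frac y2\log^{-3/2}n .
\]
By (\ref{decomp}) and (F1), \(\HC_n\le b_n+y+O_P(1/\ell)\). Since \(\ell\,(c_n-b_n-y)=(1-a)\gamma\ell\to\infty\), the power tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:minimax}}

\begin{proof}[Proof of the upper bound]
Let \(n\ge6\), and let \(J\) be the largest integer with \(2^J\le n/3\). The points \(2^j/n\) and \(1-2^j/n\), for \(0\le j\le J\), cut \([0,1]\) into \(d=2J+3\) consecutive cells \(C_1,\dots,C_d\). Their lengths satisfy \(p_j\ge1/n\) and \(p_1=p_d=1/n\), and adjacent lengths differ by a factor of at most \(8\).

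Let \(f_j\) be the average of \(G'-1\) over \(C_j\), which is also the average of \(\varepsilon w\). Put \(\Delta=n\sum_jp_jf_j^2\). The function \(\varepsilon w\) is nonincreasing. It equals \(f_1\) on \(C_1\), lies between \(f_{j+1}\) and \(f_{j-1}\) on an interior cell \(C_j\), and lies between \(-\varepsilon\) and \(f_{d-1}\) on \(C_d\). Hence
\begin{equation}\label{capture}
x^2\le n\Big[p_1f_1^2+\sum_{j=2}^{d-1}p_j(f_{j-1}^2+f_{j+1}^2)+p_d(f_{d-1}^2+\varepsilon^2)\Big]\le16\Delta+1 .
\end{equation}

Define
\[
k(u,v)=\sum_{j=1}^d\frac{\mathbf 1_{C_j}(u)\mathbf 1_{C_j}(v)}{p_j}-1,\qquad Y=\frac1n\sum_{i\ne i'}k(U_i,U_{i'}).
\]
For \(u\in C_j\) we have \(E\,k(u,U_1)=f_j\). Since \(\sum_jp_jf_j=0\), it follows that \(EY=(1-1/n)\Delta\). From \(np_j\ge1\) we get \(\sum_jf_j^2\le\Delta\). Therefore
\begin{align*}
\zeta_1&:=\Var\big(E[k(U_1,U_2)\mid U_1]\big)\le\sum_jp_j(1+f_j)f_j^2\le(1+\sqrt\Delta)\Delta/n,\\
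\zeta_2&:=\Var\big(k(U_1,U_2)\big)\le1+\sum_j(1+f_j)^2\le3d+2\Delta .
\end{align*}
Hoeffding's variance formula for \(U\)-statistics gives
\[
\Var Y\le4n\zeta_1+2\zeta_2\le6d+8\Delta+4\Delta^{3/2}.
\]
These calculations include the null hypothesis, where \(\Delta=0\).

Suppose \(x_n\gg(\log n)^{1/4}\), and reject when \(Y>x_n(\log n)^{1/4}\). By Chebyshev's inequality, the Type I error is at most \(6d/(x_n^2\sqrt{\log n})\to0\). Under any alternative with \(x\ge x_n\), inequality (\ref{capture}) gives \(\Delta\ge(x_n^2-1)/16\). So \(\Delta\) is of larger order than the threshold, and \(\Var Y=o(\Delta^2)\), both uniformly. Hence the Type II error vanishes uniformly.
\end{proof}

\begin{proof}[Proof of the lower bound]
We work along a subsequence on which \(x_n=O((\log n)^{1/4})\). Put
\[
N=\lfloor\log(n\varepsilon/2)\rfloor\asymp\log n,\qquad k=\lceil x_n^2\rceil=O(\sqrt N),\qquad m=\lfloor N/(2k)\rfloor ,
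\]
so that \(m\) is at least a constant multiple of \(\sqrt N\). For \(r=1,\dots,k\), draw \(j_r\) independently and uniformly from the block \(\{(2r-2)m+1,\dots,(2r-1)m\}\). Let \(\nu\) have a unit atom at each point \(2j_r-\log n\).

These points exceed \(\lambda(1/n)\), and
\[
\int e^{t/2}\,\nu(dt)\le n^{-1/2}\sum_{j\le N}e^j\le2e^Nn^{-1/2}\le\varepsilon\sqrt n .
\]
By Lemma \ref{lem:rep}, \(\nu\) defines an ROC curve with \(R=\bar R\) and \(x^2=\sum_{r,r'}e^{-|j_r-j_{r'}|}\ge k\ge x_n^2\).

Let \(\bar L\) be the likelihood ratio of \((U_1,\dots,U_n)\), averaged over this prior. Let \((j_r')\) be an independent copy of \((j_r)\), and let \(\bar g_1,\bar g_2\) be the two resulting functions. By (\ref{bilinear}),
\[
E_0\bar L^2=E\Big(1+\int\bar g_1'\bar g_2'\Big)^n\le E\exp\Big(\sum_{r,r'}e^{-|j_r-j'_{r'}|}\Big).
\]
The terms with \(r\ne r'\) sum to at most \(k^2e^{-m}\). The terms with \(r=r'\) are independent. Using \(e^t\le1+(e-1)t\) on \([0,1]\), each satisfies
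\[
E\exp\big(e^{-|j_r-j_r'|}\big)\le1+\frac{e-1}m\sum_{j\in\mathbb Z}e^{-|j|}\le1+\frac4m .
\]
Thus \(E_0\bar L^2\le\exp(4k/m+k^2e^{-m})\). This is bounded, and it tends to one if \(x_n=o((\log n)^{1/4})\). Finally, every test satisfies the standard bounds
\[
\Risk_n(\varphi,x_n)\ge E_0[1\wedge\bar L]\ge\frac1{2E_0\bar L^2}\vee\Big(1-\frac12\sqrt{E_0\bar L^2-1}\Big).
\]
So the minimax risk stays away from zero along the subsequence. In the second case it tends to one, since a constant test has risk one.
\end{proof}

\end{document}
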